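\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gldim}{gldim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bi}{\mathbf i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
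\newcommand{\cT}{\mathcal T}
\newcommand{\GLt}{\widetilde{\mathrm{GL}}{}_2^+(\bR)}
\newcommand{\NS}{N^1_\bR(X)}
\newcommand{\vi}{\varphi}

\begin{document}
\title{Global dimension on surfaces via slope filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Mozgovoy, special geometric stability conditions on a surface with nef anticanonical bundle have global dimension $2$. We give a short proof of this theorem and of the vanishing results behind it. The proof works with a single stability condition and never deforms it. It is based on slope filtrations of sheaves, the classical Bogomolov inequality and the Hodge index theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The global dimension \cite{IQ} of a Bridgeland stability condition $\sigma=(Z,\cP)$ \cite{Bri07} is
\[
\gldim(\sigma)=\sup\{\vi'-\vi\mid \Hom(\cP_\vi,\cP_{\vi'})\ne0\}.
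\]
Mozgovoy \cite{Moz} showed that the bound $\gldim(\sigma)\le2$ makes it possible to pass from Harder--Narasimhan identities in the Hall algebra to wall-crossing formulas in the quantum torus. The central theorem of his paper supplies examples. It says that if $X$ is a smooth projective surface with $-K_X$ nef, then every special geometric stability condition on $D^b(\Coh X)$ has global dimension $2$. Here $\sigma$ is \emph{geometric} if all skyscraper sheaves $\cO_x$ are stable of one phase, and \emph{special} if the discriminant $\Delta=\ch_1^2-2\ch_0\ch_2$ is negative definite on $\Ker Z$.
\medskip

Serre duality reduces this theorem to the equation
\begin{equation}\label{eq:intro}
\Hom(F\otimes L,E)=0
\end{equation}
for a nef line bundle $L$ and semistable objects $E,F$ with $\vi(E)<\vi(F)$. The difficulty is that tensoring with $L$ does not preserve semistability. When $H=c_1(L)$ is proportional to the polarization, vanishing of this kind was obtained by Li and Zhao \cite{LZ} following an idea of Bayer, and the case of $\mathbb P^2$ was treated in \cite{FLLQ}.
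\medskip

We know of two proofs for an arbitrary polarization. Mozgovoy first establishes a Bogomolov-type inequality for Bridgeland semistable objects, using the large volume limit, an induction over walls and rational approximation. He then follows the extremal phases of $F$ along a path of stability conditions \cite[\S3.7, \S6.7, \S7.1]{Moz}. Li \cite[Appendix B]{Li} obtains the vanishing for ample $L$ from his theory of reduced stability conditions and an order relation between them. Both arguments move in the stability manifold. They therefore rest on Bridgeland's deformation theorem and on the support property of the standard stability conditions on surfaces \cite{Toda,BMS}.
\medskip

In this paper we prove \eqref{eq:intro} and the theorem on global dimension, in the full generality of \cite{Moz}, without any of these tools (Theorems \ref{th:vanish} and \ref{th:gldim}). We take a morphism $f\colon F\otimes L\to E$ and look at its image. The objects $E$ and $F\otimes L$ belong to two different tilts $\cA_0$ and $\cA_1$ of $\Coh X$. These are joined by explicit tilts $\cA_t$, $t\in[0,1]$, and $f$ has an image $I_t$ in each of them. We evaluate on $I_t$ a twisted second Chern character $\theta_t$. Semistability of $E$ and $F$ gives $\theta_0(I_0)\le0<\theta_1(I_1)$ if $f\ne0$. But the function $t\mapsto\theta_t(I_t)$ is weakly decreasing. The sign of its jumps and the sign of its derivative both come from one application of the classical Bogomolov inequality (Lemma \ref{lm:negative}). The equality case gives the vanishing for ample $L$ and equal phases, also proved in \cite{Moz}.
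\medskip

Several ingredients have precedents. Twisting by $tH$ and differentiating in $t$ is taken from \cite{Moz}. In Lemma \ref{lm:sheaves} we vary the polarization while one real component of the central charge stays fixed, which is the point of view of \cite{Li}. The removal of slope factors one at a time in the same lemma is modeled on Bertram's lemma \cite{ABCH,AM}. M\"akel\"a \cite{Mak} also applies slope filtrations and the Bogomolov inequality at a fixed stability condition, in his study of the stability of line bundles.

\subsection*{Plan of the paper}
In \S\ref{sec:surf} we collect standard facts about slopes and tilts, and bring a special geometric stability condition to its usual normal form. Nothing in that section is new. The proof itself is in \S\ref{sec:vanish}. We bound degrees of cohomology sheaves in \S\ref{sec:bounds}, construct the images $I_t$ in \S\ref{sec:images}, and deduce the theorems in \S\ref{sec:gldim}.

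\section{Stability conditions on surfaces}\label{sec:surf}

\subsection{Some conventions}
Throughout, $X$ is a connected smooth projective surface over $\bC$ and $\cD=D^b(\Coh X)$. We write $\cH^i$ for cohomology sheaves, $\NS$ for the space of numerical classes of real divisors, and $\ch^\alpha=e^{-\alpha}\ch$ for $\alpha\in\NS$. Stability conditions are as in \cite{Moz}. Thus $Z$ is a linear function of $\ch\in\bR\oplus\NS\oplus\bR$, and $\Ker Z$ is taken in this space. The support property is part of the definition, but we only need its consequence that the categories $\cP_\vi$ have finite length. The group $\GLt$ acts on stability conditions. It preserves semistable objects and changes phases by an increasing bijection of $\bR$ that commutes with $\vi\mapsto\vi+1$.

\subsection{Slopes and tilts}\label{sec:tilts}
A \emph{degree function} with polarization $h$ is a function $d=h\cdot c_1-s\rk$, where $h\in\NS$ is ample and $s\in\bR$. A nonzero torsion-free sheaf is \emph{$d$-semistable} if it is semistable for the slope $d/\rk$. This notion depends only on $h$. We use two classical facts, which can be found for real $h$ in \cite[Corollary 2.27, Theorem 5.1]{GKP}. First, every torsion-free sheaf has a Harder--Narasimhan (HN) filtration. By the HN factors of an arbitrary sheaf we mean those of its quotient by the torsion subsheaf. Second, a $d$-semistable sheaf $G$ satisfies the Bogomolov inequality $\Delta(G)\ge0$.

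The discriminant does not change when $\ch$ is replaced by $\ch^\alpha$, and $D^2h^2\le(Dh)^2$ for all $D\in\NS$ by the Hodge index theorem. Hence a $d$-semistable sheaf $G$ satisfies
\begin{equation}\label{eq:bog}
\frac{2\ch_2^\alpha(G)}{\rk G}\le\frac1{h^2}\Bigl(\frac{h\cdot\ch_1^\alpha(G)}{\rk G}\Bigr)^2\qquad\forall\alpha\in\NS.
\end{equation}

Let $\mu_d^-(G)$ be the minimal slope of a quotient of $G$ of positive rank. This is the slope of the last HN factor, or $+\infty$ if $G$ is torsion. For torsion-free $G$, let $\mu_d^+(G)$ be the maximal slope of a nonzero subsheaf. This is the slope of the first HN factor, or $-\infty$ if $G=0$. The categories
\[
\cT_d=\{G\mid\mu_d^-(G)>0\},\qquad
\cF_d=\{G\text{ torsion-free}\mid\mu_d^+(G)\le0\}
\]
form a torsion pair in $\Coh X$. We have $d\ge0$ on $\cT_d$ and $d\le0$ on $\cF_d$. The tilted t-structure \cite{HRS} is given by
\begin{align*}
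\cD_d^{\le0}&=\{C\in\cD\mid \cH^0(C)\in\cT_d,\ \cH^i(C)=0\text{ for }i>0\},\\
\cD_d^{\ge1}&=\{C\in\cD\mid \cH^0(C)\in\cF_d,\ \cH^i(C)=0\text{ for }i<0\},
\end{align*}
and its heart is $\cA_d=\langle\cF_d[1],\cT_d\rangle$. The truncation $\tau_d^{\le0}C$ has the same cohomology sheaves as $C$ in negative degrees, and its $\cH^0$ is the largest subsheaf of $\cH^0(C)$ lying in $\cT_d$.

\subsection{Geometric stability conditions}
For $\beta,\omega\in\NS$ with $\omega$ ample, put \cite{Bri08,AB}
\[
Z_{\beta,\omega}=\tfrac12\omega^2\rk-\ch_2^\beta+\bi\,\omega\cdot\ch_1^\beta.
\]
Its imaginary part is a degree function, and we denote the corresponding heart by $\cA_{\beta,\omega}$. We quote the following lemma of Bridgeland, stated for arbitrary surfaces in \cite[Lemma~5.7]{Dell}.

\begin{lemma}[{\cite[Lemma 10.1]{Bri08}}]\label{lm:bri}
Assume that all $\cO_x$ are stable of phase $1$ for a stability condition $(Z,\cP)$. Then $\cP_{(0,1]}=\langle\cF[1],\cT\rangle$ for a torsion pair $(\cT,\cF)$ in $\Coh X$ such that $\cT$ contains all torsion sheaves. Every stable object of phase $1$ is either some $\cO_x$, or $V[1]$ with $V$ locally free.
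\end{lemma}

The next normal form is known (cf.\ \cite[Prop.~10.3]{Bri08}, \cite[\S6.4]{Moz}). We include its proof for completeness.

\begin{lemma}\label{lm:normal}
The $\GLt$-orbit of a special geometric stability condition contains a stability condition with central charge $Z_{\beta,\omega}$ and heart $\cA_{\beta,\omega}$, for some $\beta$ and some ample $\omega$.
\end{lemma}
\begin{proof}
We rotate and rescale so that $\cO_x$ has phase $1$ and $Z(\cO_x)=-1$. Then
\[
Z=a\rk+D\cdot c_1-\ch_2+\bi(h\cdot c_1-s\rk),\qquad D,h\in\NS,\quad a,s\in\bR.
\]
By Lemma \ref{lm:bri}, objects of $\cP_1$ of rank zero have $c_1=0$. So for a curve $C\subset X$ the sheaf $\cO_C$ lies in $\cP_{(0,1]}$ but not in $\cP_1$, and $hC=\Im Z(\cO_C)>0$. For $y\in h^\perp$, the class $(0,y,Dy)$ lies in $\Ker Z$ and has discriminant $y^2$. Thus $h^\perp$ is negative definite, which forces $h^2>0$. By the Nakai--Moishezon criterion for real classes \cite[Theorem 2.3.18]{Laz}, $h$ is ample.

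Choose $\kappa\in\bR$ such that $\beta=D+\kappa h$ satisfies $\beta h=s$. Then
\[
\Re Z+\kappa\Im Z=c\rk-\ch_2^\beta,\qquad \Im Z=h\cdot\ch_1^\beta
\]
for some $c\in\bR$. The class $e^\beta\cdot(1,0,c)\in\Ker Z$ has discriminant $-2c$, so $c>0$. Let $\omega=mh$, where $m>0$ and $\omega^2=2c$. We replace $Z$ by $\Re Z+\kappa\Im Z+\bi m\Im Z=Z_{\beta,\omega}$. This is the effect of an element of $\GLt$ that preserves the heart.

Now let $d=\Im Z_{\beta,\omega}$ and let $(\cT,\cF)$ be as in Lemma \ref{lm:bri}. The category $\cF$ consists of torsion-free sheaves, is closed under subsheaves, and has $d\le0$. Hence $\cF\subset\cF_d$. The last HN factor $G$ of a non-torsion sheaf in $\cT$ lies in $\cT$. So either $d(G)>0$ or $Z_{\beta,\omega}(G)\in\bR_{<0}$. The second case is impossible, since $d(G)=0$ implies $\ch_2^\beta(G)\le0$ by \eqref{eq:bog}. Hence $\cT\subset\cT_d$, and the two torsion pairs coincide.
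\end{proof}

\section{Vanishing results}\label{sec:vanish}

\subsection{Degrees of cohomology sheaves}\label{sec:bounds}
We fix $\beta$, an ample class $\omega$, a nef line bundle $L$ and a number $\lambda\in\bR$. Put $H=c_1(L)$ and $\alpha=\beta+\lambda\omega$. For $t\in[0,1]$, consider the additive functions
\[
\rho_t=\omega\cdot\ch_1^{\beta+tH},\qquad
\delta_t=H\cdot\ch_1^{\alpha+tH},\qquad
\theta_t=\ch_2^{\alpha+tH}-\tfrac12(1+\lambda^2)\,\omega^2\rk.
\]
We write $\cT_t,\cF_t,\cA_t,\cD_t^{\le0},\tau_t^{\le0}$ and so on for the data attached in \S\ref{sec:tilts} to the degree function~$\rho_t$. They do not depend on $\lambda$. Directly from the definitions,
\begin{gather}
\theta_0=-\Re Z_{\beta,\omega}-\lambda\Im Z_{\beta,\omega},\qquad
\tfrac{d}{dt}\theta_t=-\delta_t,\label{eq:theta}\\
\cA_0=\cA_{\beta,\omega},\qquad \cA_1=\cA_0\otimes L,\qquad \theta_1(C\otimes L)=\theta_0(C).\label{eq:twist}
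\end{gather}
As $H$ is nef, $\rho_t+u\delta_t$ is a degree function with polarization $\omega+uH$ for every $u\ge0$.

\begin{lemma}\label{lm:negative}
Let $d=\rho_t+u\delta_t$ with $u\ge0$. If $G$ is a $d$-semistable sheaf with $d(G)=0$, then $\theta_t(G)<0$.
\end{lemma}
\begin{proof}
For $h=\omega+uH$ we have $d=h\cdot\ch_1^{\alpha+tH}+\lambda\omega^2\rk$ and $h^2\ge\omega^2$. By \eqref{eq:bog},
\[
\frac{2\ch_2^{\alpha+tH}(G)}{\rk G}\le\frac{(\lambda\omega^2)^2}{h^2}\le\lambda^2\omega^2.
\]
Therefore $\theta_t(G)\le-\frac12\omega^2\rk G<0$.
\end{proof}

\begin{lemma}\label{lm:sheaves}
Let $E,F\in\cA_0$.
\begin{enumerate}
\item If $\theta_0\ge0$ on all quotients of $F$ in $\cA_0$, then $\delta_0\ge0$ on all quotient sheaves of $\cH^0(F)$.
\item If $\theta_0\le0$ on all subobjects of $E$ in $\cA_0$, then $\delta_0\le0$ on all subsheaves of $\cH^{-1}(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
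Put $d_u=\rho_0+u\delta_0$ and $\mu_u^\pm=\mu^\pm_{d_u}$. For a fixed sheaf of positive rank, $\mu_u^-$ is an infimum of affine functions of $u$, and it is finite on the open interval where $\omega+uH$ is ample. So it is concave there, and in particular continuous on $[0,\infty)$. Likewise, $\mu_u^+$ of a nonzero torsion-free sheaf is convex and continuous.

(1) Let $G=\cH^0(F)$, so that $\mu_0^-(G)>0$. Start with $S=G$. As long as $\mu_u^-(S)=0$ for some $u\ge0$, replace $S$ by the kernel of its projection onto the last $d_u$-HN factor. The new sheaf has $\mu_u^-(S)>0$ for this $u$. Each step lowers $\rk S$, so the process stops. By Lemma \ref{lm:negative}, each step also strictly lowers $\theta_0(G/S)$, which is initially zero.

For the final $S$, the function $u\mapsto\mu_u^-(S)$ has no zeros on $[0,\infty)$ and is positive somewhere. Hence it is positive everywhere. In particular $S\in\cT_0$, so $0\to S\to G\to G/S\to0$ is exact in $\cA_0$ and $G/S$ is a quotient of $F$. Then $\theta_0(G/S)\ge0$, which means that no step was made. We conclude that $G\in\cT_{d_u}$ for all $u\ge0$. Every quotient sheaf $Q$ of $G$ therefore satisfies $\rho_0(Q)+u\delta_0(Q)\ge0$ for all $u\ge0$, and so $\delta_0(Q)\ge0$.

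(2) Let $G=\cH^{-1}(E)$, so that $\mu_0^+(G)\le0$. Start with $S=0$. As long as $\mu_u^+(G/S)=0$ for some $u\ge0$, replace $S$ by the preimage of the first $d_u$-HN factor of $G/S$. The new quotient is torsion-free and has $\mu_u^+(G/S)<0$ for this $u$. Each step strictly lowers both $\rk(G/S)$ and $\theta_0(S)$. For the final $S$, continuity gives $\mu_u^+(G/S)<0$ for all $u\ge0$. In particular $G/S\in\cF_0$, so $S[1]\subset G[1]\subset E$ in $\cA_0$. Then $\theta_0(S)\ge0$ and no step was made. Thus $G\in\cF_{d_u}$ for all $u\ge0$, and we finish as before.
\end{proof}

\subsection{Images in tilted hearts}\label{sec:images}
We have $\rho_t=\rho_0-t(H\omega)\rk$ with $H\omega\ge0$. So $\cT_t$ shrinks and $\cF_t$ grows as $t$ increases, and
\begin{equation}\label{eq:nested}
\cD_1^{\le0}\subset\cD_t^{\le0},\qquad \cD_0^{\ge0}\subset\cD_t^{\ge0}\qquad\forall t\in[0,1].
\end{equation}
For a sheaf $M$, let $M_t$ be its largest subsheaf lying in $\cT_t$.

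\begin{lemma}\label{lm:images}
Let $f\colon F'\to E$ be a morphism with $F'\in\cA_1$ and $E\in\cA_0$. Then $f$ factors through objects $I_t\in\cA_t$, $t\in[0,1]$, with the following properties.
\begin{enumerate}
\item $I_0$ is a subobject of $E$ in $\cA_0$, and $I_1$ is a quotient of $F'$ in $\cA_1$.
\item $\cH^{-1}(I_t)$ is a subsheaf of $\cH^{-1}(E)$, and $\cH^0(I_t)$ is a quotient sheaf of $\cH^0(F')$.
\item There is a sheaf $M$ such that $\ch(I_t)+\ch(M_t)$ does not depend on $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Complete $f$ to a triangle $N\to F'\to E\to$ and let $I_t$ be the cone of the composition $\tau_t^{\le0}N\to N\to F'$. By the octahedral axiom, $f$ factors through $I_t$ and we have triangles
\[
\tau_t^{\le0}N\to F'\to I_t\to,\qquad \tau_t^{\ge1}N\to I_t\to E\to.
\]
In view of \eqref{eq:nested}, the first gives $I_t\in\cD_t^{\le0}$ and the second gives $I_t\in\cD_t^{\ge0}$.

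The fiber of $I_0\to E$ lies in $\cD_0^{\ge1}$ and the fiber of $F'\to I_1$ lies in $\cD_1^{\le0}$, which proves~(1). Claim (2) follows from $\cH^{-1}(\tau_t^{\ge1}N)=0$ and $\cH^1(\tau_t^{\le0}N)=0$. For (3), take $M=\cH^0(N)$ and use the first triangle: the only cohomology sheaf of $\tau_t^{\le0}N$ that depends on $t$ is $M_t$, in degree $0$.
\end{proof}

\subsection{Global dimension}\label{sec:gldim}

\begin{theorem}[{Cf.\ \cite[\S7.1]{Moz}}]\label{th:vanish}
Let $E,F$ be semistable for a special geometric stability condition on $\cD$, and let $L$ be a line bundle. Assume that one of the following holds.
\begin{enumerate}
\item $L$ is nef and $\vi(E)<\vi(F)$.
\item $L$ is ample and $\vi(E)=\vi(F)\notin\vi(\cO_x)+\bZ$.
\end{enumerate}
Then $\Hom(F\otimes L,E)=0$.
\end{theorem}
\begin{proof}
The statement is invariant under $\GLt$. By Lemma \ref{lm:normal}, we can take the central charge to be $Z=Z_{\beta,\omega}$ and the heart to be $\cA_0=\cA_{\beta,\omega}$, so that $\vi(\cO_x)=1$. After shifting both objects, $\vi:=\vi(E)\in(0,1]$. If $\vi(F)>1$, then $F\otimes L\in\cD_1^{\le-1}\subset\cD_0^{\le-1}$ by \eqref{eq:nested}, and the vanishing follows. Otherwise $E,F\in\cA_0$, and $\vi<1$ under either assumption.

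Choose $\lambda=-\cot(\pi\vi)$. By \eqref{eq:theta}, a nonzero object $C\in\cA_0$ with $Z(C)=me^{\bi\pi\psi}$, where $m>0$ and $\psi\in(0,1]$, has
\[
\theta_0(C)=m\,\frac{\sin\pi(\psi-\vi)}{\sin\pi\vi}.
\]
So $\theta_0\le0$ on subobjects of $E$ and $\theta_0\ge0$ on quotients of $F$. In case (1), the latter inequality is strict for nonzero quotients.

Let $f\colon F\otimes L\to E$ be a morphism, and let $I_t$ and $M$ be given by Lemma \ref{lm:images}. We claim that the function
\[
g(t)=\theta_t(I_t),\qquad t\in[0,1],
\]
is weakly decreasing. The sheaf $M_t$ is built from the torsion of $M$ and those HN factors $G$ of $M$, for the polarization $\omega$, that satisfy $\rho_t(G)>0$. Hence $\ch(I_t)$ is a step function of $t$ with finitely many jumps. At a jump $t$, it gains the class of an HN factor $G$ with $\rho_t(G)=0$. There $g$ changes by $\theta_t(G)$, which is negative by Lemma \ref{lm:negative} with $u=0$.

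Between the jumps we have $g'(t)=-\delta_t(I_t)$ by \eqref{eq:theta}. Write $\cH^0(I_t)=Q\otimes L$ and $\cH^{-1}(I_t)=S$, where $Q$ is a quotient sheaf of $\cH^0(F)$ and $S\subset\cH^{-1}(E)$. Then
\begin{equation}\label{eq:derivative}
-g'(t)=\delta_0(Q)+\bigl(-\delta_0(S)\bigr)+(1-t)H^2\rk Q+tH^2\rk S.
\end{equation}
All four terms are non-negative, the first two by Lemma \ref{lm:sheaves}. This proves the claim.

By Lemma \ref{lm:images}(1) and \eqref{eq:twist}, $I_1\otimes L^{-1}$ is a quotient of $F$ and $I_0$ is a subobject of $E$. Therefore
\[
0\le\theta_0(I_1\otimes L^{-1})=g(1)\le g(0)=\theta_0(I_0)\le0,
\]
and $g$ vanishes identically. In case (1) this forces $I_1=0$, so $f=0$.

In case (2), pick $t\in(0,1)$ which is not a jump. All terms in \eqref{eq:derivative} vanish. As $H$ is ample, the torsion-free sheaf $S$ is zero, and $Q$ is a torsion sheaf with $H\cdot c_1(Q)=0$. So $I_t$ is a sheaf of finite length, and its length is $\theta_t(I_t)=g(t)=0$. Again $f=0$.
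\end{proof}

\begin{theorem}[{Mozgovoy \cite[\S7.1]{Moz}}]\label{th:gldim}
If $-K_X$ is nef, then $\gldim(\sigma)=2$ for every special geometric stability condition $\sigma$ on $D^b(\Coh X)$.
\end{theorem}
\begin{proof}
Let $E,F$ be semistable with $\vi(F)>\vi(E)+2$. Serre duality and Theorem \ref{th:vanish}(1) give
\[
\Hom(E,F)^\vee\simeq\Hom(F\otimes\cO_X(-K_X),E[2])=0.
\]
Hence $\gldim(\sigma)\le2$. Equality holds because $\cO_x$ is stable and $\Hom(\cO_x,\cO_x[2])\ne0$.
\end{proof}

\begin{corollary}[{Cf.\ \cite[\S7.1]{Moz}}]
Assume that $-K_X$ is ample. If $E,F$ are semistable for a special geometric stability condition and $\vi(E)=\vi(F)\notin\vi(\cO_x)+\bZ$, then $\Hom(E,F[k])=0$ for all $k\ge2$.
\end{corollary}
\begin{proof}
The dual space is $\Hom(F[k-2]\otimes\cO_X(-K_X),E)$. It vanishes by Theorem \ref{th:vanish}(2) for $k=2$, and by Theorem \ref{th:vanish}(1) for $k>2$.
\end{proof}

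\begin{remark}
The inequality that drives the deformation argument in \cite[\S7.1]{Moz} is a by-product of Lemma \ref{lm:sheaves}. Let $E\in\cA_{\beta,\omega}$ be semistable of phase $\vi<1$, let $b=\ch^\beta(E)$ and let $\lambda=-\cot(\pi\vi)$. Both parts of the lemma apply to $E$, so $\delta_0(E)\ge0$. Eliminating $\lambda$ by means of $\theta_0(E)=0$, we obtain
\[
0\le\rho_0(E)\,\delta_0(E)=(b_1H)(b_1\omega)-b_0b_2(H\omega)+\tfrac12b_0^2(H\omega)\omega^2.
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB}
D.~Arcara and A.~Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. \textbf{15} (2013), 1--38.

\bibitem{ABCH}
D.~Arcara, A.~Bertram, I.~Coskun, and J.~Huizenga, \emph{The minimal model program for the Hilbert scheme of points on $\mathbb P^2$ and Bridgeland stability}, Adv. Math. \textbf{235} (2013), 580--626.

\bibitem{AM}
D.~Arcara and E.~Miles, \emph{Bridgeland stability of line bundles on surfaces}, arXiv:1401.6149.

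\bibitem{BMS}
A.~Bayer, E.~Macr\`\i, and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. \textbf{206} (2016), 869--933.

\bibitem{Bri07}
T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem{Bri08}
T.~Bridgeland, \emph{Stability conditions on $K3$ surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem{Dell}
H.~Dell, \emph{Stability conditions on free abelian quotients}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Art.~16, arXiv:2307.00815.

\bibitem{FLLQ}
Y.-W.~Fan, C.~Li, W.~Liu, and Y.~Qiu, \emph{Contractibility of space of stability conditions on the projective plane via global dimension function}, arXiv:2001.11984.

\bibitem{GKP}
D.~Greb, S.~Kebekus, and T.~Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), no.~2, 536--570, arXiv:1408.4308.

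\bibitem{HRS}
D.~Happel, I.~Reiten, and S.~O.~Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

\bibitem{IQ}
A.~Ikeda and Y.~Qiu, \emph{$q$-stability conditions on Calabi--Yau-$\mathbb X$ categories}, arXiv:1807.00469.

\bibitem{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer-Verlag, Berlin, 2004.

\bibitem{Li}
C.~Li, \emph{A real reduction of the manifold of Bridgeland stability conditions}, 2025, arXiv:2506.21995.

\bibitem{LZ}
C.~Li and X.~Zhao, \emph{Smoothness and Poisson structures of Bridgeland moduli spaces on Poisson surfaces}, Math. Z. \textbf{291} (2019), 437--447; corrected version, arXiv:1612.02729.

\bibitem{Mak}
A.~M\"akel\"a, \emph{Negative effective divisors and Bridgeland stability of line bundles on surfaces}, 2026, arXiv:2608.26080.

\bibitem{Moz}
S.~Mozgovoy, \emph{Wall-crossing structures on surfaces}, 2022, arXiv:2201.08797.

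\bibitem{Toda}
Y.~Toda, \emph{Stability conditions and extremal contractions}, Math. Ann. \textbf{357} (2013), 631--685.

\end{thebibliography}
\end{document}
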